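# Exact Recovery on Block Models with Arbitrary Geometric Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spatial block models in which nodes have observed locations and hidden community labels, and the law of the observation on each pair of nodes depends on both. We determine the exact recovery threshold in every dimension, for any number of communities and for arbitrary measurable kernels. No distinctness, positivity, bounded-range or bounded-likelihood-ratio assumption is needed. In dimension at least two, the threshold is given by the Chernoff–Hellinger divergence, as conjectured by Gaudio, Guan, Niu and Wei. In dimension one there is a second threshold, given by a finite optimal transport problem, which can be more demanding than connectivity. A deterministic algorithm with running time $O(n\log n)$ attains these limits. For kernels of bounded range we also decide every boundary case.

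## 1 Introduction

Community detection asks for the hidden classes of a set of nodes, given observations on pairs of nodes. In the stochastic block model with logarithmic degrees, all labels can be recovered essentially when each label can be inferred from the others. This was shown by Abbe, Bandeira and Hall [2] and by Mossel, Neeman and Sly [16] for two communities, and by Abbe and Sandon [3] in general.

In many networks, interactions also depend on distance. Abbe, Baccelli and Sankararaman [1] studied a block model on a Poisson process and found a necessary condition for exact recovery. Gaudio, Niu and Wei [12] proved it sharp for a hard distance cutoff. Avrachenkov, Kumar and Leskelä [4] introduced the geometric kernel block model (GKBM), in which two communities on a circle are linked with probabilities $p\phi$ and $q\phi$ for a function $\phi$ of the distance. They found the threshold when $\phi$ has a finite range $r$ and does not vanish on $[0,r]$. It consists of an information condition and the connectivity condition $\lambda r>1$, where $\lambda$ is the node density. Gaudio and Jin [10] treated two symmetric communities in all dimensions, under regularity conditions on the connection functions.

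Gaudio, Guan, Niu and Wei [9] allowed several communities and general observations. Their algorithm requires *distinctness*: every community must interact differently with any two communities. This already fails for the planted partition model with three communities, and they conjectured that it is unnecessary. Gaudio and Guan [8] confirmed this for two communities in dimension $d\ge2$, with bounded likelihood ratios or Gaussian observations.

Gaudio and Jin [11] extended [9] to distance-dependent laws, still assuming distinctness. They asked what happens when two laws agree at some distances only, or have different ranges. Most recently, Hoeneveld, Otto and Sala [14] replaced distinctness by a connectivity condition on "witness" communities and a separation condition at short distances. Their condition leaves part of the region above the information threshold uncovered. Both [11] and [14] assume bounded range and bounded likelihood ratios.

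This paper contributes the following.

- The exact recovery threshold for arbitrary kernels. For $d\ge2$ this proves the conjecture of [9] and closes the gap left in [14].
- The correct replacement for the connectivity condition when $d=1$. In particular, distinctness cannot simply be deleted from the one-dimensional theorem of [11].
- An $O(n\log n)$ algorithm that attains the threshold.
- A necessary and sufficient condition for bounded range, including all cases of equality.

Several ingredients are borrowed. Patching local estimates goes back to [1], and refining a rough estimate to [2, 3, 12, 16]. Constraints on label frequencies appear in [9, 11], and dense optimization by weak regularity is due to Frieze and Kannan [7]. The main new step is a rigidity lemma for locally near-optimal labellings (Lemma 6.1). Its use of two extreme points resembles connectivity arguments for random geometric graphs [17].

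Sections 2 and 3 set up the model and the problem, and Section 4 states the results. Section 5 proves impossibility, Section 6 analyses the algorithm, and Section 7 concludes. The appendix collects auxiliary tools.

## 2 Model description

Fix $d\ge1$, $k\ge2$, $\lambda>0$ and a probability vector $\pi$ on $[k]$ with $\pi_*=\min_a\pi_a>0$. Put $N=\log n$. We measure distance in units of $N^{1/d}$, so the torus of volume $n$ becomes $\mathbb T=(\mathbb R/L\mathbb Z)^d$ with $L^d=n/N$.

The node set $V$ is a Poisson process on $\mathbb T$ with intensity $\lambda N$. The labels $\sigma_v$ are independent with law $\pi$. Given these, each unordered pair of nodes carries an independent observation
$$A_{uv}\sim P_{\sigma_u\sigma_v}(u-v),$$
where differences are represented in $[-L/2,L/2)^d$.

The *kernel* $(P_{ab}(z))_{z\in\mathbb R^d}$ is a family of probability laws, not depending on $n$, with
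$$P_{ab}(z)=P_{ba}(z)=P_{ab}(-z).$$
We assume only that it has jointly measurable densities $p_{ab}(z,y)$ with respect to a $\sigma$-finite measure $\nu$. We choose densities that have the same symmetries and that coincide whenever the laws do. The kernel has *bounded range* if $P_{ab}(z)$ does not depend on $(a,b)$ outside some ball.

The GKBM is the case $d=1$, $k=2$, $\pi$ uniform, $P_{11}=P_{22}=\mathrm{Ber}(p\phi(|z|))$ and $P_{12}=\mathrm{Ber}(q\phi(|z|))$.

Let $G$ be the group of permutations $g$ of $[k]$ such that $\pi_{ga}=\pi_a$ and $P_{ga,gb}=P_{ab}$ almost everywhere, for all $a,b$. For $g\in G$, the triples $(V,\sigma,A)$ and $(V,g\sigma,A)$ have the same law.

**Notation.** We write $|D|$ for Lebesgue measure and $\#D$ for cardinality. Positive constants $c_1,c_2,\dots$ and implied constants may depend on the model. "With high probability" (whp) means with probability tending to one. Probabilities concerning specified nodes are Palm probabilities, obtained by adding those nodes to $V$. Expected counts are computed by the Mecke equation [15, Chapter 4].

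## 3 Problem statement

An estimator $\hat\sigma$ is a function of $(V,A)$ and the model parameters. It *succeeds* if $\hat\sigma=h\sigma$ for some permutation $h$ of $[k]$, and it achieves *exact recovery* if it succeeds whp. Our algorithm will in fact produce $h\in G$, so the results also hold under the stricter convention of [9, 11].

In running times, reading an observation and evaluating a fixed function of the kernel each cost one unit.

## 4 Main results

For $a\ne b$ and $0<t<1$, define
$$\rho^t_{ab,c}(z)=\int p_{ac}(z,y)^t\,p_{bc}(z,y)^{1-t}\,\nu(dy),\qquad I_{ab}(t)=\sum_c\pi_c\int_{\mathbb R^d}\big(1-\rho^t_{ab,c}(z)\big)\,dz.$$
Put $I_{ab}=\sup_tI_{ab}(t)=I_{ba}$ and $I=\min_{a\ne b}I_{ab}\in[0,\infty]$. This is the Chernoff–Hellinger divergence of [3, 9, 11], multiplied by the volume of the interaction region when that is finite. Its singular part is
$$S_{ab}=\sum_c\pi_c\int_{\mathbb R^d}P_{ac}(z)\{y:p_{bc}(z,y)=0\}\,dz.$$
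For bounded range, $I_{ab}(t)$ is continuous, with limit $S_{ba}$ at $t=0$ and $S_{ab}$ at $t=1$. In particular, $S_{ab}\le I_{ab}$.

For $d=1$ and $g\in G\setminus\{\mathrm{id}\}$, define
$$r^g_{ab}=\operatorname{ess\,sup}\{z>0:P_{ab}(z)\ne P_{a,gb}(z)\},\qquad J_g=\max_w\sum_{a,b}w_{ab}\,r^g_{ab}.$$
The maximum is over probability matrices $w$ with both marginals equal to $\pi$. A null set has essential supremum $0$, and $0\cdot\infty=0$. Let $J=\min_gJ_g$, and let $J=\infty$ if $d\ge2$ or $G$ is trivial. Informally, $n^{-\lambda J}$ is the probability of the likeliest local pattern across which a change from $\sigma$ to $g\sigma$ cannot be detected.

**Theorem 4.1.**

1. If $\lambda I<1$ or $\lambda J<1$, the success probability of every estimator tends to zero.
2. If $\lambda J=1$, or if the range is bounded and $\lambda I_{ab}=\lambda S_{ab}=1$ for some $a\ne b$, the failure probability of every estimator is bounded away from zero.

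**Theorem 4.2.** Suppose that $\lambda J>1$ and that one of the following holds:

- (a) $\lambda I>1$;
- (b) the range is bounded, $\lambda I=1$, and $\lambda S_{ab}<1$ whenever $\lambda I_{ab}=1$.

Then Algorithm 1, with the constants chosen in Section 6, achieves exact recovery in time $O(n\log n)$.

Thus the threshold is always $\lambda\min(I,J)=1$, and for bounded range the two theorems cover all parameter values. The only case they leave undecided is $\lambda I=1<\lambda J$ with unbounded range.

**Corollary 4.3.** Consider $k$ equally likely communities, linked with probability $p\phi(|z|)$ within a community and $q\phi(|z|)$ across communities. Let $0<p,q<1$, $p\ne q$, and let $\phi:\mathbb R_+\to[0,1]$ be measurable. Put $r=\operatorname{ess\,sup}\{x:\phi(x)>0\}$ and
$$I_\phi=\int_{\mathbb R^d}\Big(1-\sqrt{pq}\,\phi(|z|)-\sqrt{(1-p\phi(|z|))(1-q\phi(|z|))}\Big)dz.$$
If $r<\infty$, exact recovery is possible if and only if $2\lambda I_\phi\ge k$ and, when $d=1$, also $2\lambda r>k$. If $r=\infty$, it is possible when $2\lambda I_\phi>k$ and impossible when $2\lambda I_\phi<k$.

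*Proof.* Concavity and symmetry in $t$ give $I=2I_\phi/k$, and all $S_{ab}$ vanish. For $d=1$, we have $r^g_{ab}=r$ if $gb\ne b$ and $a\in\{b,gb\}$, and $r^g_{ab}=0$ otherwise. If $g$ moves $m$ labels, the diagonal matrix $w$ is optimal and $J_g=mr/k$. Hence $J=2r/k$. ∎

The case $d=1$, $k=2$ completes the theorem of [4]. For a case in which connectivity is not enough, take $d=1$, $k=3$, $\phi=\mathbf 1_{[0,1]}$, $p=0.99$, $q=0.01$ and $\lambda=1.2$. Then $\lambda r=1.2$ and $\lambda I>1.28$, but $\lambda J=0.8$, so recovery is impossible.

We now describe the algorithm. It uses constants $R,K,\xi,\theta,\chi,M,\epsilon$. The *window* $Q$ is the cube formed by the *blocks* $\chi j+[-\chi/2,\chi/2]^d$ with $j\in\mathbb Z^d$ and $\|j\|_\infty\le M+1$. Its central block is $B_0$. A labelling $\tau$ of $V\cap Q$ is *$\theta$-balanced* if, for every block $B$ and label $a$,
$$\big|N^{-1}\#\{v\in V\cap B:\tau_v=a\}-\lambda\pi_a\chi^d\big|\le\theta\chi^d.$$

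In place of the likelihood we use a quadratic (Brier) score, which is bounded. With $\bar p=\sum_{a,b}p_{ab}$ and $0/0=0$, put
$$s_{ab}(z,y)=\mathbf 1_{\{0<|z|\le R\}}\Big(\frac{2p_{ab}(z,y)}{\bar p(z,y)}-\int\frac{p_{ab}(z,\cdot)^2}{\bar p(z,\cdot)}\,d\nu\Big)\in[-1,2],$$
$$\mathcal S(\tau)=N^{-2}\sum_{u,v\in V\cap Q,\ u\ne v}s_{\tau_u\tau_v}(u-v,A_{uv}).$$
The same definitions apply to translates of $Q$.

Finally, let $\ell_{ab,c}$ be $\log(p_{ac}/p_{bc})$ clipped to $[-K,K]$, with value $0$ where both densities vanish. Put
$$U_{ab}(v;\tau)=\sum_{u\in V:\ 0<|u-v|\le R}\ell_{ab,\tau_u}(u-v,A_{uv})=-U_{ba}(v;\tau).$$

**Algorithm 1.** Let $\Gamma\subset\mathbb T$ be the grid of mesh $L/\lceil L\rceil$.

1. *Initialization.* For each $x\in\Gamma$, find a $2\theta$-balanced labelling $\tau^x$ of $V\cap(x+Q)$ whose score is at least that of every $\theta$-balanced labelling, minus $\epsilon/2$. Abort if some window has more than $C_0N$ nodes, where $C_0=(\lambda+k\theta)|Q|$, or if no such labelling is found.
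2. *Propagation.* Traverse a spanning tree of $\Gamma$. For a child $x'$ of $x$, permute the labels of $\tau^{x'}$ to maximize agreement with $\tau^x$ on $(x+B_0)\cap(x'+B_0)$. Set $\tilde\sigma_v=\tau^x_v$, where $x$ is the grid point nearest to $v$.
3. *Refinement.* If $U_{ab}(v;\tilde\sigma)>\xi N$ for all $b\ne a$, call $v$ *settled* and set $\hat\sigma_v=a$. Give each remaining node $v$ a label $a$ maximizing $\prod_up_{a\hat\sigma_u}(u-v,A_{uv})$, where $u$ runs over the settled nodes within distance $R$.

## 5 Proof of impossibility

Let $\Pi$ be the posterior law of $\sigma$ given $(V,A)$, and put $\kappa=\pi_*/2$. A labelling $\tau$ is a *rival* of $\sigma$ if $\Pi(\tau)\ge\kappa\Pi(\sigma)$.

**Lemma 5.1.** For every estimator and every $m\ge1$,
$$\mathbb P(\text{success})\le\mathbb P(\sigma\text{ has fewer than }m\text{ rivals})+\frac{k!}{\kappa m},$$
$$\mathbb P(\sigma\text{ has a rival not of the form }h\sigma)\le(1+k!/\kappa)\,\mathbb P(\text{failure}).$$

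*Proof.* Given the data, success means that $\sigma$ lies in a set $\mathcal C$ of at most $k!$ labellings. A labelling with $m$ rivals has posterior mass at most $1/(\kappa m)$. A labelling with a rival outside $\mathcal C$ has mass at most $\Pi(\mathcal C^c)/\kappa$. Sum over $\mathcal C$ and take expectations. ∎

### 5.1 Transport criterion in one dimension

**Proposition 5.2.** If $\lambda J<1$, the number of rivals tends to infinity in probability. If $\lambda J=1$, there is a rival not of the form $h\sigma$ with probability bounded away from zero.

*Proof.* Choose $g$ with $J_g=J$. All $r^g_{ab}$ are finite, since $w_{ab}=\pi_a\pi_b$ is admissible. Linear programming duality gives numbers $\alpha_a,\beta_b$ with
$$\alpha_a+\beta_b\ge r^g_{ab},\qquad\sum_a\pi_a(\alpha_a+\beta_a)=J.$$
Subtracting $\min_a\alpha_a$ from $\alpha$ and adding it to $\beta$, we may take both nonnegative.

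Call $x$ an *opening* if, for every $a$, the interval $(x-\alpha_a,x+\beta_a)$ contains no node of label $a$. Call $x$ a *closing* if the same holds for $(x-\beta_a,x+\alpha_a)$. Each event has probability $n^{-\lambda J}$.

Suppose that $x$ is an opening and $x'$ is a closing, and apply $g$ to the labels in the arc $(x,x')$. This preserves the prior and the laws of pairs inside the arc. Consider an outside node of label $a$ and an inside node of label $b$. The shortest path between them crosses $x$ or $x'$, so their distance is at least $\alpha_a+\beta_b\ge r^g_{ab}$. Almost surely the law of their observation is unchanged too. The new labelling therefore has the same posterior mass as $\sigma$.

Let $\lambda J<1$, fix $m$, and cut the circle into $4m$ equal arcs. Each arc contains order $L$ sites at which the above events are independent, and $Ln^{-\lambda J}\to\infty$. So whp every arc contains an opening, a closing and all labels. Using an opening in arc $4i+1$ and a closing in arc $4i+3$, for $0\le i<m$, gives $m$ distinct rivals.

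Let $\lambda J=1$ and use four arcs. Let $Z$ count the openings among sites at spacing $1/N$ in the first arc. There are order $n$ sites, so $\mathbb EZ\asymp1$. Some $\alpha_a+\beta_a$ is positive, so two sites at distance $y$ are both openings with probability at most $n^{-1}e^{-c_1N\min(y,1)}$. This probability equals $n^{-2}$ once $y$ exceeds a constant. Hence $\mathbb EZ^2=O(1)$, and $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$ is bounded below.

The same holds, independently, for closings in the third arc. The second and fourth arcs contain all labels whp, so the resulting rival is not of the form $h\sigma$. ∎

### 5.2 Information-theoretic criterion

As in [1, 4, 9], we look for single nodes whose label can be changed. Since the range may be unbounded, these events can be dependent at all distances. We handle this by thinning and the Poincaré inequality.

**Proposition 5.3.** If $\lambda I_{ab}<1$, the number of rivals tends to infinity in probability.

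*Proof.* Write $\rho_c=\rho^{1/2}_{ab,c}$. Each $1-\rho_c^2$ is integrable. Choose $\varepsilon>0$ and $R$ with
$$\lambda I_{ab}+3\varepsilon<1,\qquad\lambda\sum_c\pi_c\int_{|z|>R}(1-\rho_c^2)\,dz\le\varepsilon.$$
Independently declare each node a *test* node with probability $N^{-2}$. The other nodes form the *background*.

The *overlap* of two laws is the integral of the minimum of their densities. For $x\in\mathbb T$, let $O(x)$ be the overlap of $\bigotimes_uP_{a\sigma_u}(u-x)$ and $\bigotimes_uP_{b\sigma_u}(u-x)$, where $u$ runs over the background. Let $O_R(x)$ be the same quantity using only $|u-x|\le R$. Overlap is supermultiplicative under products, and $\int\min(p,q)\ge\frac12(\int\sqrt{pq})^2$. Therefore
$$2O(x)\ge f(x):=O_R(x)\prod_{|u-x|>R}\rho_{\sigma_u}(u-x)^2.$$

The mean $\mathbb EO_R(x)$ is the overlap of the laws of two marked Poisson processes, which record locations, labels and observations under the labels $a$ and $b$ at $x$. Each process arises by superposing and thinning $\lceil N\rceil$ independent copies of the corresponding process of spatial intensity $\lambda$. These operations cannot decrease overlap. The laws of single copies satisfy $\int p^tq^{1-t}\ge e^{-\lambda I_{ab}}$ for all $t$. Lemma A.1 gives $\mathbb EO_R(x)\ge n^{-\lambda I_{ab}-\varepsilon}$ for large $n$.

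The product over $|u-x|>R$ is independent of $O_R(x)$ and has mean at least $n^{-\varepsilon}$. Thus $F=\int_{\mathbb T}f$ satisfies $\mathbb EF\ge n^\varepsilon/N$.

Let $\psi$ equal $1$ on $\{|z|\le R\}$ and $\max_c(1-\rho_c^2)$ elsewhere. Adding a background node at $u$ changes $f(x)$ by at most $f(x)\psi(u-x)$. The Poincaré inequality (A.1), Young's inequality and $f\le1$ give
$$\operatorname{Var}F\le\lambda N\,\mathbb E\|f*\psi\|_2^2\le\lambda N\|\psi\|_1^2\,\mathbb EF.$$
So $F\ge n^\varepsilon/(2N)$ whp.

Take a test node with label in $\{a,b\}$ and switch it to the other label. The likelihood is multiplied by $\Lambda_1\Lambda_2$, where $\Lambda_1$ comes from the background and $\Lambda_2$ from the other test nodes. Given the labelled background, the number of such nodes with $\Lambda_1\ge1$ is Poisson, with mean
$$\bar Z\ge\frac{\lambda\pi_*}{N}\int_{\mathbb T}O(x)\,dx\ge\frac{\lambda\pi_*F}{2N}.$$
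Hence $\bar Z\to\infty$ in probability.

For a test node added with a given location and label, $\Lambda_2$ is independent of $\Lambda_1$ and of the background. It satisfies $\mathbb E\Lambda_2\le1$ and $\mathbb E\sqrt{\Lambda_2}\ge e^{-\lambda I_{ab}/N}$, so $\mathbb E(1-\sqrt{\Lambda_2})^2\to0$. By the Mecke equation, the conditional expected number of nodes with $\Lambda_1\ge1$ and $\Lambda_2<1/2$ is $o(\bar Z)$. So whp at least $\bar Z/2$ nodes have $\Lambda_1\Lambda_2\ge1/2$. Each gives a rival, because the prior ratio is at least $\pi_*$. ∎

### 5.3 The singular boundary

Suppose the range is at most $R$. For a node $v$ of label $a$, let
$$\Lambda=\prod_{u\ne v}\frac{p_{b\sigma_u}(u-v,A_{uv})}{p_{a\sigma_u}(u-v,A_{uv})}.$$
The exponential formula for Poisson processes gives
$$\mathbb P(\Lambda>0)=n^{-\lambda S_{ab}},\qquad\mathbb E\Lambda^s=n^{-\lambda I_{ab}(1-s)}\quad(0<s<1).\tag{5.1}$$
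Given $\Lambda>0$, the variable $W=\log\Lambda$ is compound Poisson with jump measure $N\zeta$. Here $\zeta$ is the image under $\log(p_{bc}/p_{ac})$ of the measure $\lambda\pi_c\,p_{ac}\mathbf 1_{\{p_{bc}>0,\,|z|\le R\}}\,dz\,d\nu$, summed over $c$. It is finite, $\int e^x\,d\zeta<\infty$, and
$$\Psi(s):=\int(e^{sx}-1)\,\zeta(dx)=\lambda\big(S_{ab}-I_{ab}(1-s)\big).\tag{5.2}$$

**Proposition 5.4.** If the range is bounded and $\lambda I_{ab}=\lambda S_{ab}=1$, there is a rival not of the form $h\sigma$ with probability bounded away from zero.

*Proof.* We first show that $\mathbb P(W\ge0\mid\Lambda>0)$ is bounded below. This is clear if $\zeta$ is concentrated at $0$, so assume it is not.

By (5.2), $\Psi\ge0$ on $(0,1)$. Monotone convergence of $\Psi(s)/s$ as $s\downarrow0$ shows that $x$ is $\zeta$-integrable, with $\int x\,d\zeta\ge0$. Hence
$$\Psi(s)\ge\int(e^{sx}-1-sx)\,d\zeta\ge c_2s^2.$$
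For $x\le0$ we have $(e^{sx}-1)^2\le2(e^{sx}-1-sx)$. For $x>0$ and $s\le1/4$ we have $(e^{sx}-1)^2\le c_3s^2e^x$. So, for $s\le1/4$,
$$\Psi(2s)=2\Psi(s)+\int(e^{sx}-1)^2\,d\zeta\le c_4\Psi(s).$$
For large $n$, choose $s\le1/4$ with $N\Psi(s)=1$. Conditionally on $\Lambda>0$, we get $\mathbb Ee^{sW}=e$ and $\mathbb Ee^{2sW}\le e^{c_4}$. The Paley–Zygmund inequality gives the claim.

Let $Z$ count the nodes of label $a$ with $\Lambda\ge1$. By (5.1), $\mathbb EZ\asymp1$. To bound $\mathbb EZ^2$, put $f_c(z)=P_{ac}(z)\{p_{bc}=0\}$ and let $f_{c,x}$ be its translate by $x$. Two nodes of label $a$ at displacement $x$, with $|x|\le2R$, both have $\Lambda>0$ with probability at most
$$\exp\Big(-\lambda N\sum_c\pi_c\int\max(f_c,f_{c,x})\Big)=n^{-1}\exp\Big(-\frac{\lambda N}2\sum_c\pi_c\|f_c-f_{c,x}\|_1\Big).$$
For $m=\lceil2R/|x|\rceil\le4R/|x|$, the functions $f_c$ and $f_{c,mx}$ have essentially disjoint supports. The triangle inequality then gives $2\|f_c\|_1\le m\|f_c-f_{c,x}\|_1$. The probability above is therefore at most $n^{-1}e^{-N|x|/(4R)}$. For $|x|>2R$ the corresponding probability is $n^{-2}$.

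Integrating over pairs gives $\mathbb EZ^2=O(1)$, so $\mathbb P(Z>0)$ is bounded below. Changing the label of a counted node gives a rival. It is not of the form $h\sigma$ when every label occurs at least twice, which holds whp. ∎

### 5.4 Proof of Theorem 4.1

Part 1 follows from Propositions 5.2 and 5.3 and the first bound of Lemma 5.1, by letting $n\to\infty$ and then $m\to\infty$. Part 2 follows from Propositions 5.2 and 5.4 and the second bound. ∎

## 6 Analysis of Algorithm 1

Assume the hypotheses of Theorem 4.2.

### 6.1 Preliminaries

Call a pair $a\ne b$ *critical* if $\lambda I_{ab}=1$. Such pairs occur only in case (b). Let $I^R_{ab}(t)$ and $J^R$ be defined as in Section 4, using only $|z|\le R$ and the same group $G$. They increase to $I_{ab}(t)$ and $J$ as $R\to\infty$. Fix $R$, exceeding the range in case (b), so large that:

- $\lambda J^R>1$;
- each noncritical pair has some $t_{ab}\in(0,1)$ with $\lambda I^R_{ab}(t_{ab})>1$;
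- any permutation preserving the kernel a.e. on $\{|z|\le R\}$ preserves it a.e. on $\mathbb R^d$.

For a critical pair, let $t_{ab}\in(0,1)$ maximize $I_{ab}(\cdot)$. A maximizer exists because both endpoint limits are smaller than $I_{ab}$. Moreover, for a critical pair,
$$0<\rho^{t_{ab}}_{ab,c}<1\text{ on a set of positive measure, for some }c.\tag{6.1}$$
Otherwise $P_{ac}$ and $P_{bc}$ would be a.e. either equal or mutually singular, giving $S_{ab}=I_{ab}$.

Define the symmetric sets and the numbers
$$T_{ab}^{a'b'}=\{z:|z|\le R,\ P_{ab}(z)\ne P_{a'b'}(z)\},\qquad\Delta_{ac}=\sum_b\pi_b|T_{ab}^{cb}|.$$
We have $\Delta_{ac}\ge I^R_{ac}(t_{ac})$, with strict inequality for critical pairs by (6.1). We can therefore fix $\eta\in(0,1)$ with
$$\lambda\Delta_{ac}>1+2\eta\quad(a\ne c),\qquad\lambda J^R>1+\eta.\tag{6.2}$$

The geometric constants are chosen in the following order.

- Choose $\theta>0$ with $3\theta<\lambda|\pi_a-\pi_b|$ whenever $\pi_a\ne\pi_b$.
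- Choose $\delta>0$ such that $|T\setminus(T+x)|\le\eta/(\lambda k)$ for every $T=T_{ab}^{a'b'}$ and $|x|\le2\sqrt d\,\delta$. This uses continuity of translation in $L^1$.
- Choose an integer $M>(1+\eta)/(\lambda\pi_*\delta^d)$.
- Choose a multiple $\chi\ge R+2$ of $\delta$ with $(\chi-R)^d>2(1+\eta)/(\lambda\pi_*)$.

By Poisson tail bounds, we may also take $\chi$ so large that two further events have probability $1-O(n^{-2})$: that $\sigma$ is $\theta$-balanced in a given window, and that a given cube of side $\chi-1$ contains at least $N$ nodes of each label.

Let $\gamma\in(0,1/4)$ be arbitrary for now. It is fixed in Section 6.5, together with $\xi$ and $K$.

### 6.2 Initialization phase

A labelling $\tau$ of $V\cap Q$ defines a measure on $Q\times[k]^2$,
$$\mu_\tau=N^{-1}\sum_{v\in V\cap Q}\delta_{(v,\sigma_v,\tau_v)}.$$
Put
$$H_{ab}^{a'b'}(z)=\mathbf 1_{\{0<|z|\le R\}}\int\frac{(p_{ab}-p_{a'b'})^2}{\bar p}\,d\nu\in[0,2].$$
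This function is positive exactly on $T_{ab}^{a'b'}\setminus\{0\}$. The *energy* of a measure $\mu$ is
$$\mathcal E(\mu)=\iint H_{ab}^{a'b'}(y-x)\,\mu(dx,a,a')\,\mu(dy,b,b'),$$
where the integrals include sums over labels. Expanding the square in $H$ gives
$$\mathbb E[\mathcal S(\sigma)-\mathcal S(\tau)\mid V,\sigma]=\mathcal E(\mu_\tau).\tag{6.3}$$

We first classify the limiting measures of zero energy. Let $\mu$ be absolutely continuous, let $X_{aa'}\subset Q$ be the set where its density at $(\cdot,a,a')$ is positive, and let
$$E_a=Q\setminus\bigcup_{a'}X_{aa'}$$
be the set where the true label $a$ is absent. Say that $\mu$ *follows* a permutation $g$ on $D$ if $|X_{aa'}\cap D|=0$ whenever $a'\ne ga$.

**Lemma 6.1 (Rigidity).** Suppose that

- (i) $\lambda\sum_a\pi_a|E_a|\le1+\eta$;
- (ii) $\mathcal E(\mu)=0$;
- (iii) for every block $B$ and label $a$, the masses $\mu(B\times\{a\}\times[k])$ and $\mu(B\times[k]\times\{a\})$ are within $\theta\chi^d$ and $2\theta\chi^d$, respectively, of $\lambda\pi_a\chi^d$.

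Then $\mu$ follows some $g\in G$ on $B_0$.

*Proof.* Let $F_{aa'}$ be the support of Lebesgue measure restricted to $X_{aa'}$. The function $x\mapsto|X_{bb'}\cap(x+T_{ab}^{a'b'})|$ is continuous, and by (ii) it vanishes a.e. on $X_{aa'}$. Hence
$$|X_{bb'}\cap(x+T_{ab}^{a'b'})|=0\qquad\text{for every }x\in F_{aa'}.\tag{6.4}$$
Call a block *inner* if its index satisfies $\|j\|_\infty\le M$. A ball of radius $R$ centred in an inner block lies in $Q$.

*Step 1: different true labels cannot merge.* Suppose that $x\in F_{aa'}$ lies in an inner block, $x'\in F_{ca'}$ and $|x-x'|\le2\sqrt d\,\delta$. We claim that $a=c$.

Note that $T_{ab}^{cb}\subset T_{ab}^{a'b'}\cup T_{cb}^{a'b'}$. Applying (6.4) at $x$ and at $x'$ gives
$$|X_{bb'}\cap(x+T_{ab}^{cb})|\le|(x+T_{cb}^{a'b'})\setminus(x'+T_{cb}^{a'b'})|\le\frac{\eta}{\lambda k}.$$
Summing over $b'$ gives $|T_{ab}^{cb}|\le|E_b|+\eta/\lambda$. By (i), $\lambda\Delta_{ac}\le1+2\eta$, so (6.2) forces $a=c$.

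*Step 2: most blocks follow an element of $G$.* Divide the blocks into cells of side $\delta$. Call a cell $C$ *full* if $|C\setminus E_a|>0$ for every $a$. By (i), fewer than $M$ cells are not full.

For a full cell $C$ in an inner block, the $k$ sets $\{a':|X_{aa'}\cap C|>0\}$ are nonempty, and they are disjoint by Step 1. So they are singletons, and $\mu$ follows a unique permutation on $C$. Step 1 also shows that two such cells sharing a face have the same permutation.

Call an inner block *clean* if all its cells are full. On a clean block $B$, the measure follows a single permutation $g$. By (iii), $\lambda|\pi_a-\pi_{ga}|\le3\theta$, so $\pi_{ga}=\pi_a$. For every $|z|\le R$, the set of $x$ with $x\in B\setminus E_a$ and $x+z\in B\setminus E_b$ has measure at least
$$(\chi-R)^d-|E_a|-|E_b|>0.$$
Fubini's theorem and (ii) give $|T_{ab}^{ga,gb}|=0$. By the choice of $R$, we have $g\in G$.

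*Step 3: a clean shell.* One of the $M$ shells $\{\|j\|_\infty=i\}$, $1\le i\le M$, consists of clean blocks. Let $D\supset B_0$ be the closed cube it encloses. If $d\ge2$, the shell is connected through faces, so $\mu$ follows one element of $G$ on it, which we call both $g_-$ and $g_+$. If $d=1$, let $g_-$ and $g_+$ be the elements followed on the left and right blocks of the shell.

Suppose that $\mu$ follows neither $g_-$ nor $g_+$ on $D$. We derive a contradiction. Let $D_\pm$ be the support of Lebesgue measure restricted to $D\cap\bigcup_{a'\ne g_\pm a}X_{aa'}$. Both sets are nonempty and compact. Choose $x^-\in D_-$ with smallest first coordinate and $x^+\in D_+$ with largest first coordinate.

*Step 4: two half-balls.* We have $x^-\in F_{aa'}$ for some $a,a'$ with $c:=g_-^{-1}a'\ne a$. On the half-ball $\{y:|y-x^-|\le R,\ y_1<x_1^-\}$, the measure follows $g_-$. By (6.4), the part of $x^-+T_{ab}^{a',g_-b}$ in this half-ball lies in $E_b$, up to a null set.

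Since $g_-\in G$, the set $T_{ab}^{a',g_-b}$ agrees a.e. with $T_{ab}^{cb}$, which is symmetric. Therefore
$$\lambda\sum_b\pi_b\,|E_b\cap\{y_1<x_1^-\}|\ge\tfrac12\lambda\Delta_{ac}>\tfrac12+\eta.$$
The same bound holds for the half-space $\{y_1>x_1^+\}$. If $x_1^-\le x_1^+$, the half-spaces are disjoint, contradicting (i). This covers every case in which $g_-=g_+$, and so all $d\ge2$.

*Step 5: an abrupt change on the line.* It remains to consider $d=1$, $g_-\ne g_+$ and $x^+<x^-$. Put $x_0=x^-$ and $g=g_-^{-1}g_+$. Then $\mu$ follows $g_-$ on $(x_0-R,x_0)$ and $g_+$ on $(x_0,x_0+R)$. Define
$$\alpha_a=|E_a\cap(-\infty,x_0)|,\qquad\beta_b=|E_b\cap(x_0,\infty)|.$$
The sets $T_{ab}^{g_-a,g_+b}$ and $T_{ab}^{a,gb}$ agree a.e. By (ii) and Fubini's theorem, for a.e. positive $z\in T_{ab}^{a,gb}$, almost every $x\in(x_0-z,x_0)$ satisfies $x\in E_a$ or $x+z\in E_b$. Hence $\alpha_a+\beta_b\ge z$.

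Take the essential supremum over $z$ and average against any matrix $w$ with marginals $\pi$. This gives
$$\sum_a\pi_a|E_a|=\sum_a\pi_a(\alpha_a+\beta_a)\ge J^R,$$
contradicting (i) and (6.2). ∎

We now transfer the lemma to finite $n$, with an error probability small enough for a union bound over windows.

**Proposition 6.2.** There is $\epsilon>0$ such that the following holds with probability $1-O(n^{-1-\eta})$. Every $2\theta$-balanced $\tau$ with $\mathcal E(\mu_\tau)\le\epsilon$ differs from some $g\sigma$, $g\in G$, at fewer than $\gamma N$ nodes of $B_0$.

*Proof.* We work on the event that $\sigma$ is $\theta$-balanced, so that $\#(V\cap Q)\le C_0N$.

Approximate the functions $H$ in $L^1$ by even continuous functions $H_i$ with values in $[0,2]$, and let $\mathcal E_i$ be the corresponding energies. Apply Lemma A.2 to the maximum of $|H_i-H|$ over label indices. The diagonal $u=v$ contributes only $O(1/N)$. So, if the approximations converge fast enough, then for each fixed $i$, outside an event of probability $O(n^{-2})$,
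$$|\mathcal E_i(\mu_\tau)-\mathcal E(\mu_\tau)|\le1/i\quad\text{for all }\tau.\tag{6.5}$$

Let $\bar\mu$ be the marginal of $\mu$ on location and true label, and let $\mathsf m(dx,a)=\lambda\pi_a\,dx$. Choose a dense sequence $(f_i)$ in $C(Q\times[k])$. Consider the inequalities
$$\int f_i\,d\bar\mu-\int(e^{f_i}-1)\,d\mathsf m\le1+\eta,\qquad\mathcal E_i(\mu)\le2/i.\tag{6.6}$$
Let $\mathcal M_j$ consist of the measures of mass at most $C_0$ that satisfy (6.6) for $i\le j$, condition (iii), and
$$\mu\{(x,a,a'):x\in B_0,\ a'\ne ga\}\ge\gamma\quad\text{for every }g\in G.\tag{6.7}$$

We claim that some $\mathcal M_j$ is empty. Otherwise, choose $\mu_j\in\mathcal M_j$ and let $\mu$ be a weak subsequential limit. It satisfies (6.6) for all $i$. By approximation, the first inequality extends to all bounded Borel functions $f$.

Taking $f$ to be a large multiple of the indicator of a null set shows that $\mu$ is absolutely continuous. Taking $f(x,a)=-t\mathbf 1_{E_a}(x)$ and letting $t\to\infty$ gives (i). Absolute continuity gives $\mathcal E(\mu)=\lim_i\mathcal E_i(\mu)=0$. It also makes block boundaries null, so (iii) and (6.7) pass to the limit. This contradicts Lemma 6.1.

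Fix $j$ with $\mathcal M_j=\emptyset$ and put $\epsilon=1/j$. The marginal $\bar\mu_\tau$ does not depend on $\tau$, and
$$\mathbb E\exp\Big(N\int f\,d\bar\mu_\tau\Big)=\exp\Big(N\int(e^f-1)\,d\mathsf m\Big).$$
By Markov's inequality, the first inequality in (6.6) holds for all $i\le j$ with probability at least $1-jn^{-1-\eta}$. Suppose also that (6.5) holds for $i\le j$. Then every $\tau$ as in the statement satisfies (6.6) for $i\le j$ and (iii). It must therefore violate (6.7). ∎

**Lemma 6.3.** If $\sigma$ is $\theta$-balanced in $Q$, a labelling as required in the initialization phase can be found deterministically in time $O(N^2)$.

*Proof.* Round the values $s_{ab}(u-v,A_{uv})$ to multiples of a small constant $\epsilon_1$. For each rounded value, form a graph on $(V\cap Q)\times[k]$ by joining $(u,a)$ and $(v,b)$, $u\ne v$, when their score rounds to that value. Apply Theorem A.3 with accuracy $\epsilon_2$ to each of these $O(1)$ graphs.

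Give two nodes $u,v$ the same *type* if they lie in the same block and, for every $a$, the vertices $(u,a)$ and $(v,a)$ lie in the same part of every partition. There are $O(1)$ types.

The rounded score is a weighted sum of edge counts inside the vertex set $\{(v,\tau_v)\}$. Choose $\epsilon_1$ and then $\epsilon_2$ small. Then, for all $\tau$, the score $\mathcal S(\tau)$ is within $\epsilon/8$ of a quadratic form, with bounded coefficients, in the normalized counts
$$N^{-1}\#\{v\text{ of type }i:\tau_v=a\}.$$
List one labelling for each choice of counts in which, within each type, the counts of labels $1,\dots,k-1$ are multiples of $\lceil\epsilon_3N\rceil$. The list has $O(1)$ entries.

For small $\epsilon_3$, rounding down these counts for a $\theta$-balanced labelling gives a listed labelling that is $2\theta$-balanced and loses at most $\epsilon/2$ in score. Evaluate the list and return its best $2\theta$-balanced entry. ∎

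**Proposition 6.4.** Whp, for every $x\in\Gamma$ there is $g_x\in G$ such that the initial $\tau^x$ differs from $g_x\sigma$ at fewer than $\gamma N$ nodes of $x+B_0$.

*Proof.* Fix a window and condition on $(V,\sigma)$ with $\sigma$ being $\theta$-balanced there. Each score is $N^{-2}$ times a sum of $O(N^2)$ independent bounded terms. By Hoeffding's inequality, all scores are within $\epsilon/4$ of their conditional means, except with probability at most $2k^{C_0N}e^{-c_5N^2}=O(n^{-2})$.

Since $\mathcal S(\tau^x)\ge\mathcal S(\sigma)-\epsilon/2$, identity (6.3) then gives $\mathcal E(\mu_{\tau^x})\le\epsilon$. Apply Proposition 6.2 and take a union bound over the $O(n/N)$ windows. ∎

### 6.3 Propagation phase

**Proposition 6.5.** Whp there is $g\in G$ such that $\tilde\sigma$ differs from $g\sigma$ at no more than $(4R+3)^d\gamma N$ nodes in every ball of radius $R$.

*Proof.* The central blocks of neighbouring grid points share a cube of side $\chi-1$. Whp every such overlap contains at least $N$ nodes of each label.

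Suppose the parent's labelling is close to $g\sigma$, in the sense of Proposition 6.4. Applying $gg_{x'}^{-1}$ to the child's labelling leaves fewer than $2\gamma N$ disagreements on the overlap. Any other permutation leaves more than $N-2\gamma N>2\gamma N$. By induction, all windows become aligned with the same $g$.

The grid has mesh between $1/2$ and $1$, so the nodes in a ball of radius $R$ take their labels from at most $(4R+3)^d$ central blocks. ∎

### 6.4 Refinement phase

Call a node $v$ of label $a$ *weak against $b$* if $U_{ab}(v;\sigma)\le2\xi N$. Call it *misleading* if $U_{ab}(v;\sigma)\le-\xi N/2$ for some $b\ne a$.

**Proposition 6.6.** There are $\xi,K>0$, not depending on $\gamma$, such that whp:

1. no node is misleading;
2. no node of label $a$ is weak against $b$ for a noncritical pair $(a,b)$;
3. no two weak nodes are within distance $R$.

In case (b), whp we also have:

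4. for every node, the true label uniquely maximizes the likelihood given all other true labels.

*Proof.* Write $t=t_{ab}$, and let $\rho_{ab,c}$ equal $\rho^t_{ab,c}$ on $\{|z|\le R\}$ and $1$ elsewhere. On this ball, the functions
$$z\longmapsto\int p_{ac}\,e^{-(1-t)\ell_{ab,c}}\,d\nu$$
are bounded by $2$ and converge to $\rho_{ab,c}$ as $K\to\infty$. Indeed, the integrand is at most $p_{ac}+p_{bc}$. The convergence therefore also holds in $L^1$.

Markov's inequality and the exponential formula give, for a node of label $a$ and any real $y$,
$$\mathbb P\big(U_{ab}(v;\sigma)\le yN\big)\le n^{(1-t)y-\lambda I^R_{ab}(t)+e_K},\tag{6.8}$$
where $e_K\to0$ as $K\to\infty$, independently of $n$.

Next take two nodes of labels $a,a'$ at displacement $x$, with $|x|\le R$. Given the labelled points, their observations are independent except for the one they share. The probability that they are weak against $b$ and $b'$, respectively, is therefore at most
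$$e^{2K}n^{4\xi-\lambda\Theta(x)+e_K},\qquad\Theta(x)=\sum_c\pi_c\int\big(1-\rho_{ab,c}(z)\,\rho_{a'b',c}(z-x)\big)\,dz.\tag{6.9}$$
Here we enlarge $e_K$ if necessary, uniformly in $x$.

Suppose both pairs are critical. Then $\lambda\Theta(x)\ge1$. Equality would force the product in (6.9) to equal each of its two factors a.e. Both factors would then take only the values $0$ and $1$, contrary to (6.1). Since $\Theta$ is continuous, $\lambda\Theta\ge1+c_6$ on $\{|x|\le R\}$.

Choose $\xi$ so small that $\lambda I^R_{ab}(t_{ab})>1+3\xi$ for every noncritical pair and, in case (b), $5\xi<c_6$. Then choose $K$ with $e_K<\frac\xi4\min_{a\ne b}(1-t_{ab})$. By (6.8), the expected numbers of nodes violating 1 or 2 tend to zero. There are $O(nN)$ pairs within distance $R$ in expectation, so (6.9) and 2 give 3.

For 4, use the notation of Section 5.3 and put $s=1-t_{ab}$. For a noncritical pair, (5.1) gives $\mathbb P(\Lambda\ge1)=o(1/n)$. For a critical pair, tilt the law by $\Lambda^s$ to obtain
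$$\mathbb P(\Lambda\ge1)=n^{-1}\,\tilde{\mathbb E}\big[e^{-sW}\mathbf 1_{\{W\ge0\}}\big].$$
Under the tilted law, $W$ is compound Poisson with jump measure $Ne^{sx}\zeta(dx)$. This measure has all moments, and $W$ has mean zero because $s$ minimizes $\Psi$. Its variance is a positive multiple of $N$, since otherwise (5.2) would give $S_{ab}=I_{ab}$.

By the central limit theorem, $|W|\to\infty$ in tilted probability. The last expectation therefore tends to zero. Again $\mathbb P(\Lambda\ge1)=o(1/n)$, and a union bound proves 4. ∎

### 6.5 Proof of Theorem 4.2

Take $\xi$ and $K$ from Proposition 6.6. Choose $\gamma<1/4$ with $2K(4R+3)^d\gamma\le\xi/2$, and then take $\epsilon$ from Proposition 6.2.

Since $(V,g\sigma,A)$ has the same law for each $g\in G$, whp Proposition 6.6 holds simultaneously for all the labellings $g\sigma$. We may therefore assume that $g$ in Proposition 6.5 is the identity. Then, for all $v,a,b$,
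$$|U_{ab}(v;\tilde\sigma)-U_{ab}(v;\sigma)|\le\xi N/2.$$

Every node that is not weak is settled with its true label. A node of label $a$ settled with $b\ne a$ would have $U_{ab}(v;\sigma)<-\xi N/2$, which assertion 1 excludes. In case (a) there are no weak nodes, so $\hat\sigma=\sigma$.

In case (b), an unsettled node is weak. By assertion 3, all other nodes within distance $R$ are correctly settled. Since $R$ exceeds the range, assertion 4 shows that this node also receives its true label.

There are $O(n/N)$ windows. Unless the algorithm aborts, each has $O(N)$ nodes and costs $O(N^2)$ operations. Propagation costs $O(N)$ per window and refinement costs $O(N)$ per node. The total is $O(n\log n)$. ∎

## 7 Conclusions

Exact recovery in spatial block models has two obstructions. One is a single node whose label is ambiguous, and it is governed by $I$. The other occurs only on the line, where a symmetry of the model can be applied to an arc without detection, and it is governed by $J$. Above both thresholds, recovery is possible in time $O(n\log n)$, which for graphs is at most linear in the number of edges.

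The case $\lambda I=1<\lambda J$ remains open for kernels of unbounded range. Our algorithm also assumes known parameters, and its constant $\epsilon$ comes from a compactness argument. It would be useful to have a practical algorithm with the same guarantee, and one that learns the kernel from the data.

## References

1. E. Abbe, F. Baccelli and A. Sankararaman. Community detection on Euclidean random graphs. *Information and Inference* 10 (2021), 109–160.
2. E. Abbe, A. Bandeira and G. Hall. Exact recovery in the stochastic block model. *IEEE Trans. Inform. Theory* 62 (2016), 471–487.
3. E. Abbe and C. Sandon. Community detection in general stochastic block models: fundamental limits and efficient algorithms for recovery. *FOCS* (2015), 670–688.
4. K. Avrachenkov, B. R. Vinay Kumar and L. Leskelä. Community detection on block models with geometric kernels. arXiv:2403.02802.
5. H. Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. *Ann. Math. Statist.* 23 (1952), 493–507.
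6. J. Fox, L. M. Lovász and Y. Zhao. A fast new algorithm for weak graph regularity. *Combin. Probab. Comput.* 28 (2019). arXiv:1801.05037.
7. A. Frieze and R. Kannan. Quick approximation to matrices and applications. *Combinatorica* 19 (1999), 175–220.
8. J. Gaudio and C. K. Guan. Sharp exact recovery threshold for two-community Euclidean random graphs. *ISIT* (2025). arXiv:2501.14830.
9. J. Gaudio, C. Guan, X. Niu and E. Wei. Exact label recovery in Euclidean random graphs. arXiv:2407.11163.
10. J. Gaudio and A. Jin. Exact recovery in the geometric SBM. arXiv:2512.22773.
11. J. Gaudio and A. Jin. Exact recovery in the geometric hidden community model. arXiv:2601.17591.
12. J. Gaudio, X. Niu and E. Wei. Exact community recovery in the geometric SBM. *SODA* (2024), 2158–2184.
13. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
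14. M. Hoeneveld, M. Otto and R. Sala. Discretization-free exact recovery in geometric community detection. arXiv:2609.01635.
15. G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.
16. E. Mossel, J. Neeman and A. Sly. Consistency thresholds for the planted bisection model. *Electron. J. Probab.* 21 (2016).
17. M. Penrose. *Random Geometric Graphs*. Oxford University Press, 2003.

## Appendix A: Auxiliary results

The Poincaré inequality [15, Theorem 18.7] states that a square-integrable functional $F$ of a Poisson process $\omega$ with intensity measure $\mathsf m$ satisfies
$$\operatorname{Var}F\le\int\mathbb E\big(F(\omega+\delta_u)-F(\omega)\big)^2\,\mathsf m(du).\tag{A.1}$$

The next lemma is Chernoff's lower bound [5]. We include a proof because our laws need not have a common support.

**Lemma A.1.** For probability densities $p,q$, as $m\to\infty$,
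$$\int\min(p^{\otimes m},q^{\otimes m})\ge\Big(\inf_{0<t<1}\int p^tq^{1-t}\Big)^me^{-o(m)}.$$

*Proof.* We may assume that the infimum is positive. Let $D_K$ be the set where $pq>0$ and $|\log(p/q)|\le K$, and put $\varphi_K(t)=\int_{D_K}p^tq^{1-t}$. By Dini's theorem, $\min_{[0,1]}\varphi_K$ tends to the infimum in the statement.

Let $t$ minimize $\varphi_K$ on $[0,1]$. Let $W$ be the sum of $\log(p/q)$ over $m$ independent samples from the density $p^tq^{1-t}\mathbf 1_{D_K}/\varphi_K(t)$. The overlap is at least
$$\varphi_K(t)^m\,\mathbb E\,e^{-\max(tW,\,-(1-t)W)}.$$
By optimality, $\mathbb EW=0$ if $0<t<1$, while $\mathbb EW\ge0$ if $t=0$ and $\mathbb EW\le0$ if $t=1$. In each case the maximum is at most $|W-\mathbb EW|$. Jensen's inequality gives the lower bound $\varphi_K(t)^me^{-K\sqrt m}$. Let $m\to\infty$ and then $K\to\infty$. ∎

**Lemma A.2.** For each $\beta>0$ there is $\beta'>0$ with the following property. For large $n$, every even measurable $f:\mathbb R^d\to[0,2]$ with $\|f\|_1\le\beta'$ satisfies
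$$\mathbb P\Big(\#(V\cap Q)\le C_0N,\ \sum_{u,v\in V\cap Q,\ u\ne v}f(u-v)>\beta N^2\Big)\le n^{-2}.$$

*Proof.* We use Hoeffding's decomposition [13]. Take an even integer $m\in[C_0N,2C_0N]$. It suffices to bound the corresponding sum $\Sigma$ over $m$ independent uniform points in $Q$.

The complete graph on $m$ vertices splits into $m-1$ perfect matchings. So $\Sigma/(2(m-1))$ is an average of sums, each of $m/2$ independent terms. For $t>0$, Jensen's inequality gives
$$\mathbb Ee^{t\Sigma/(2m)}\le\big(1+e^{2t}\beta'/|Q|\big)^{m/2}.$$
The probability is therefore at most $\exp\big(-t\beta N/(4C_0)+C_0Ne^{2t}\beta'/|Q|\big)$. Take $t=12C_0/\beta$ and $\beta'=|Q|e^{-2t}/C_0$. ∎

**Theorem A.3 (Algorithmic weak regularity [6, 7]).** Fix $\varepsilon>0$. Given a graph on $m$ vertices, a deterministic algorithm finds in time $O(m^2)$ a partition into $O(1)$ parts $W_i$ and numbers $d_{ij}\in[0,1]$ such that, for all vertex sets $X,X'$,
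$$\Big|e(X,X')-\sum_{i,j}d_{ij}\,\#(X\cap W_i)\,\#(X'\cap W_j)\Big|\le\varepsilon m^2.$$
Here $e(X,X')$ counts the adjacent ordered pairs in $X\times X'$, and the implied constants depend only on $\varepsilon$.
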